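# The IR Phases of $\mathcal N=1$ $SU(N)\times SU(N')$ SQCD, from a-Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the full phase diagram, in the Veneziano limit, of asymptotically free $\mathcal N=1$ $SU(N)\times SU(N')$ gauge theory with bifundamental and fundamental flavors. Seiberg duality acts on the Lagrange multipliers of a-maximization by a reflection and a shift, which gives an exact electric test for hidden free magnetic factors. We show analytically, with all decoupled mesons included, that exactly one of the five candidate fixed points is IR stable. When colors greatly outnumber flavors, the fully interacting window shrinks to zero width, contrary to an earlier result, and we compute its edges. The superconformal window of the Intriligator–Leigh–Strassler duality likewise shrinks to a sheet at large $k$, but is non-empty for every $k$ and every flavor ratio.

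## 1. Introduction

A factor of an $\mathcal N=1$ gauge group can be free in the IR, interacting, or so strongly coupled that its Seiberg dual [2] is free. In a product group, the outcome for each factor depends on the anomalous dimensions generated by the others. These follow from a-maximization [3]. However, a free magnetic factor brings accidental symmetries that the electric computation misses, so one must know when that computation applies.

The basic example has gauge group $SU(N)\times SU(N')$, one bifundamental flavor $X,\tilde X$, $F$ flavors $Q$ of the first group, and $F'$ flavors $Q'$ of the second. We impose asymptotic freedom and vacuum stability:
$$3N>N'+F,\quad 3N'>N+F',\quad \tilde N\equiv F+N'-N>0,\quad \tilde N'\equiv F'+N-N'>0. \tag{1.1}$$
All ranks are large, with $x=N/F$, $x'=N'/F$ and $n=F'/F$ fixed. We write $K=F+F'$ and $J=F-F'$. The *mirror* of a statement is obtained by exchanging the two groups.

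Dualizing $SU(N)$ gives an $SU(\tilde N)\times SU(N')$ theory. It has dual quarks $q$, bifundamentals $Y$, mesons $M\sim Q\tilde Q$, $Z\sim X\tilde Q$, $\Phi\sim X\tilde X$, and
$$W=Mq\tilde q+YZ\tilde q+\tilde Y\tilde Zq+\Phi Y\tilde Y. \tag{1.2}$$
There are five candidate IR fixed points:

| Fixed point | Description |
|---|---|
| $(A)$ | $SU(N')$ is free; $SU(N)$ SQCD is conformal or free magnetic |
| $(\tilde B)$ | the magnetic $SU(\tilde N)$ is free; $SU(N')$ interacts |
| $(B)$, $(\tilde B')$ | the mirrors of these two |
| $(C)$ | both groups interact |

Barnes, Intriligator, Wecht and Wright [1] studied this theory, largely by numerical a-maximization. They concluded that for large $x$ the point $(C)$ is fully interacting when
$$-0.756\,n<x-x'<0.756, \tag{1.3}$$
with the further restriction $\frac13<n<3$ on the slice $x=x'$.

Stability arguments of this kind go back to [7]. Mixed phases like $(\tilde B)$ were found for chiral theories in [8,9] and looked for in adjoint $Sp$ theories in [10]. Related two-factor models with Yukawa couplings are studied in [11]. To our knowledge, [1] remains the most complete treatment of the present theory at strong coupling.

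Our results are as follows.

**An exact test.** Let $y,y',r$ be the R-charges of $Q,Q',X$. Let $\lambda,\lambda'$ be the Lagrange multipliers [5] of the two anomaly constraints at $(C)$. Both magnetic multipliers are positive precisely when
$$-18\big[Nr(1-r)+F'y'(1-y')\big]<\lambda-\lambda'<18\big[N'r(1-r)+Fy(1-y)\big]. \tag{1.4}$$

**A unique phase.** For all parameters obeying (1.1), exactly one of the five candidates is IR stable. On a phase boundary, the adjacent candidates coincide. The analogous exclusion in [1] covers only $(A)$ and $(B)$.

**The window at large $x$.** The range (1.3) is incorrect. The point $(C)$ is stable only in a strip
$$x-x'=\frac{4-\sqrt3}{6}(1-n)+O(1/x),\qquad \text{of width}\ \simeq\frac{0.204(1-n)^2+0.717\,n}{x}. \tag{1.5}$$
The strip exists for every $n>0$. On either side of it, one magnetic group is free.

**The deformed theory.** For the duality of [6], with $W=\mathrm{Tr}(X\tilde X)^{k+1}$, the superconformal window is non-empty for all $k\ge1$ and all $n$, even after (1.4) is imposed. We also find its shape at large $k$.

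The physical input is the same as in [1]. We use Seiberg duality of one factor at a time, and a-maximization with mesons below the unitarity bound treated as free [4]. We assume there are no other accidental symmetries. Everything else is derived analytically.

Sect. 2 gives the action of duality on the multipliers, and sect. 3 establishes the phase diagram. Sect. 4 treats large $x$ and locates the error in (1.3). Sect. 5 treats the deformed theory, and sect. 6 contains comments. The estimates used in sect. 3 are proved in the Appendix.

## 2. Seiberg duality and the Lagrange multipliers

A chiral field contributes $f(R)=3(R-1)^3-(R-1)$ to $a=3\,\mathrm{Tr}R^3-\mathrm{Tr}R$. A gauge invariant operator with $R<\frac23$ adds the correction $\omega(R)=f(\frac23)-f(R)$ [4]. Set $\omega=0$ for $R\ge\frac23$, and define
$$\phi=-\omega',\qquad h=f+\omega .$$
Primes on $f,\omega,h$ denote derivatives. Both $\omega$ and $\phi$ are non-negative, non-increasing and convex.

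Each gauge factor has an anomaly $b=\mathrm{Tr}\,RGG$, and its weak gauging is irrelevant when $b\le0$. For an interacting factor one imposes $b=0$ by adding $-\lambda b$ to $a$. The multiplier $\lambda$ plays the role of $g^2$ and must be positive [5].

### 2.1. Dualizing one factor of a general theory

This subsection holds at finite rank. Suppose an $SU(N)$ factor acts only on $n_f$ vector-like flavors, where colors of other groups are counted as flavors. Give them arbitrary trial charges $R_i=1-u_i$, and let $p_s=\sum_iu_i^s$. Then
$$b=N-p_1,\qquad S\equiv\sum_iR_i(1-R_i)=p_1-p_2 .$$
In the dual, with $\tilde N=n_f-N$, assign charges $1-R_i$ to the quarks and $R_i+R_l$ to the mesons. Dropping terms common to both sides, which include the corrections $\omega$,
$$a=2N^2+2N(p_1-3p_3),$$
$$\tilde a=2\tilde N^2+2\tilde N(3p_3-9p_2+8p_1-2n_f)+2n_f^2-n_f(16p_1-18p_2+6p_3)+18p_1(p_1-p_2).$$
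Subtracting gives
$$\tilde a=a-18\,b\,S. \tag{2.1}$$
At $b=0$ this is 't Hooft anomaly matching.

The dual anomaly is $\tilde b=\tilde N-\sum_i R_i=-b$. For another factor $G_\alpha$, let $t_i$ be the Dynkin index per component carried by flavor $i$. Its anomaly changes by
$$\tilde b_\alpha-b_\alpha=2\sum_it_i\Big[\tilde N(u_i-1)+\sum_l(1-u_i-u_l)+Nu_i\Big]=c_\alpha b,\qquad c_\alpha=2\sum_it_i .$$
One bifundamental flavor gives $c_\alpha=1$.

At a fixed point, $\nabla a=\lambda\nabla b+\sum_\alpha\lambda_\alpha\nabla b_\alpha$, up to superpotential constraints common to both sides. Differentiating (2.1) at $b=0$ shows that the $\lambda_\alpha$ are the same in the dual, while
$$\tilde\lambda=18S-\lambda+\sum_\alpha c_\alpha\lambda_\alpha . \tag{2.2}$$

As a check, SQCD with quark charge $y$ has $\lambda=2Nf'(y)$ and $S=Ny$. Then $\tilde\lambda=2N(3y-1)(8-3y)$, which changes sign at $n_f=\frac32N$, as it should. The electric and magnetic multipliers of SQCD were also computed in [12].

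### 2.2. The $SU(N)\times SU(N')$ theory

Including the towers of dressed mesons, the trial function is [1]
$$a=2N^2+2N'^2+2NN'f(r)+2NFf(y)+2N'F'f(y')+D, \tag{2.3}$$
$$D=\sum_{j\ge0}\Big[F^2\omega(2y+2jr)+F'^2\omega(2y'+2jr)+2FF'\omega\big(y+y'+(2j+1)r\big)\Big].$$
Baryons and the operators $\mathrm{Tr}(X\tilde X)^j$ do not contribute in our limit. We have
$$b=N'r+Fy-\tilde N,\qquad S=N'r(1-r)+Fy(1-y),\qquad \lambda=\partial_ya/F,$$
and $b',S',\lambda'$ are the mirrors of these. Equation (2.2) gives
$$\tilde\lambda=18S-\lambda+\lambda',\qquad \tilde\lambda'=18S'-\lambda'+\lambda,\qquad \tilde\lambda+\tilde\lambda'=18(S+S'). \tag{2.4}$$
This proves (1.4). It also suggests why the window is narrow: at fixed $F,F'$ the multipliers $\lambda,\lambda'$ grow like $N$, while $S,S'$ stay bounded.

## 3. The IR stable fixed point

### 3.1. The candidates and their stability

Since a-maximization selects a local maximum, a branch must be specified. We take $P=(y,y',r)$ in the convex region
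$$\mathcal D:\qquad r>0,\qquad \max\big(r,\tfrac16+\tfrac r2\big)\le y,\,y'\le\min\big(\tfrac23,\tfrac13+r\big).$$
We will find that the stable point varies continuously with the parameters and meets $\partial\mathcal D$ only at $(A)$ or $(B)$. It is therefore the branch connected to weak coupling.

At $(A)$ the charges are those of SQCD:
$$P_A=(y_A,\tfrac23,y_A),\qquad y_A=\max\Big(\frac13,\frac{\tilde N}{N'+F}\Big).$$
The value $y_A=\frac13$ gives charge $\frac23$ to every field in (1.2), so it describes the free magnetic phase. In both cases $b(P_A)\ge0$. The $SU(N')$ anomaly in the dual is $b+b'$, so $(A)$ is stable when $b+b'\le0$ at $P_A$. Explicitly,
$$F'\ge3N'-\frac{3N^2}{N'+F}\quad\text{if }N'+F\ge\tfrac32N;\qquad 2F+F'\ge N+N'\quad\text{otherwise}. \tag{3.1}$$
The same two regimes are distinguished for another model in [7]. The restriction $\frac13<n<3$ of [1] came from using the first inequality where the second applies.

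The points $(\tilde B)$, $(C)$ and $(\tilde B')$ all lie on the plane $b+b'=0$:
$$\Pi:\qquad (N+N')r=F(1-y)+F'(1-y').$$
On $\Pi$ the two dual trial functions are $\tilde a=a-18bS$ and $\tilde a'=a+18bS'$.

To write $\tilde a$ in dual variables, put $v=2r=R(\Phi)$ and $w=y+r=R(Z)$. Let $w_i$ run over the charges of the $K$ flavors $Z$ and $Q'$. Then
$$\begin{aligned}\tilde a={}&2\tilde N^2+2N'^2+N'^2f(v)+2\tilde NN'f(1-r)+2\tilde NFf(1-y)+F^2h(2y)\\&+2N'\sum_if(w_i)+D_1,\qquad\quad D_1=\sum_{i,l}\sum_{j\ge0}\omega(w_i+w_l+jv).\end{aligned} \tag{3.2}$$
The stationarity condition is
$$\nabla\tilde a=\nu\,\nabla(b+b')-\tilde\lambda\,\nabla b. \tag{3.3}$$

- A stable $(\tilde B)$ is a solution with $\tilde\lambda=0$ and $b\ge0$. A stable $(\tilde B')$ is its mirror.
- A stable $(C)$ is a solution with $b=0$ and $\tilde\lambda,\tilde\lambda'>0$.

Since $S,S'>0$, these are exactly the first order conditions for a maximum on $\Pi$ of the single function
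$$a_{\min}=\min(\tilde a,\tilde a').$$
This function has a ridge along $b=0$. The phase is $(C)$ when the maximum lies on the ridge.

The Appendix proves three facts.

**(I)** The function $\bar a=\tilde a-F^2h(2y)$ is strictly concave on $\Pi\cap\mathcal D\cap\{r\le\frac13\}$.

**(II)** A stable point of $\Pi\cap\mathcal D$ other than $P_A,P_B$ is interior to $\mathcal D$. It has $y<\frac13$ if it is $(\tilde B)$, and $|y-y'|<r$ if it is $(C)$.

**(III)** At such a point the remaining multipliers are positive. At $(C)$ these are $\lambda,\lambda'$. At $(\tilde B)$ they are $\nu$ and the multipliers of the terms in (1.2) containing $Y$.

### 3.2. There is at most one stable point

Suppose first that $(A)$ is stable, and let $P$ be any stable point.

If $P$ is $(\tilde B)$, each of its coordinates is at most that of $P_A$. But $b+b'$ is strictly increasing in each coordinate, vanishes at $P$, and is non-positive at $P_A$. Hence $P=P_A$.

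In the other cases $b(P)\le0\le b'(P)$. Since $r\le y$, the first inequality gives $r\le y_A$. Then $0\le b'(P)\le b'(P_A)\le0$, which forces $r=y_A$ and $y'=\frac23$. Finally $b(P)\le b(P_A)$ gives $y=y_A$, so again $P=P_A$. The mirror argument handles $(B)$.

Now assume that neither $(A)$ nor $(B)$ is stable, and suppose that $P_1$ is a stable $(\tilde B)$. By (II) and $b(P_1)\ge0$, we have $\tilde N<(N'+F)/3$. Every point of $\mathcal D$ with $b\le0$ therefore has $r<\frac13$, so all stable points lie in the region of (I).

The term $h(2y)$ is constant for $y\le\frac13$ and decreases on $[\frac13,\frac23]$. By (I), $P_1$ is the unique maximum of $\tilde a$ in this region. It is then also the unique maximum of $a_{\min}\le\tilde a$, since equality holds at $P_1$. The same would hold for any other stable $(\tilde B)$ or $(\tilde B')$, so there is none.

Let $P_2\ne P_1$ solve (3.3) with $b=0$. At $P_2$, the derivative of $\bar a$ towards $P_1$ is positive by (I), and that of $h(2y)$ is non-negative. By (3.3), the derivative of $\tilde a$ is $-\tilde\lambda(P_2)\,b(P_1)$. Hence
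$$\tilde\lambda(P_2)<0, \tag{3.4}$$
and $P_2$ is not stable.

It remains to exclude two points of type $(C)$. The line $b=b'=0$ in $\mathcal D$ is covered by three intervals: $\{y,y'\ge\frac13\}$, $\{y\le\frac13\}$ and $\{y'\le\frac13\}$. On the first, $D=0$ and $a$ is strictly concave. On the other two, strict concavity follows from (I) and its mirror. Since $a$ is $C^1$, it has at most one stationary point on the line.

### 3.3. There is always a stable point

Assume that $(A)$ and $(B)$ are unstable. Increase both $N$ and $N'$ by $s\ge0$, at fixed $F,F'$. This preserves (1.1). It also keeps $(A)$ unstable, because
$$(b+b')(P_A)=\max\Big(\frac{N+N'+F}3,\ 2\tilde N-\frac{\tilde N^2}{N'+F}\Big)-F-\frac{F'}3$$
increases with $s$. The same holds for $(B)$.

Consider the set of $s$ for which a stable point exists in $\Pi\cap\mathcal D$.

- It is closed, because $\Pi\cap\mathcal D$ is compact and the first order conditions pass to limits.
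- It is open. The stable point is interior by (II), and it is a strict local maximum of $a_{\min}$. For $(\tilde B)$ this was shown above. For $(C)$, $a_{\min}$ is strictly concave along the ridge and falls with non-zero slope on both sides. A strict interior maximum survives a small perturbation.
- It contains all large $s$. As shown in sect. 4, $a_{\min}/N$ then converges uniformly to a function with a nondegenerate maximum at $y=y'\approx0.244$.

The set is therefore all of $[0,\infty)$, and in particular contains $s=0$. Uniqueness and compactness also give continuity of the stable point in the parameters.

### 3.4. The phase diagram

The phase is $(A)$ when (3.1) holds, and $(B)$ when its mirror holds. Otherwise it is $(C)$ if electric a-maximization has a solution in $\mathcal D$ obeying (1.4). In all remaining cases exactly one magnetic group is free. If the electric solution lies in $\mathcal D$, then (3.4) and (2.4) identify that group as the one whose multiplier is not positive.

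In particular, (1.4) agrees with the criterion used in [1], that $(C)$ occurs when all the other candidates are unstable.

There is a simple consequence for $N=N'$. The anomaly conditions give $F(1-y)=F'(1-y')=Nr$. By (II), a stable $(C)$ then requires
$$\Big|\frac1F-\frac1{F'}\Big|<\frac1N \tag{3.5}$$
for any value of $x$. For $x=x'=20$ this means $\frac{20}{21}<n<\frac{20}{19}$.

## 4. The window for $(C)$ at large $x$

Fix $F,F'$, and let $\bar N=\frac12(N+N')\to\infty$. The difference $\delta=N-N'$ is bounded by (1.1). On $\Pi$ use the coordinates
$$\bar y=1-\bar u=\frac{Fy+F'y'}K,\qquad \epsilon=y'-y .$$
Then
$$r=\frac{K\bar u}{2\bar N},\qquad b=\delta-\frac J2\bar u-\frac{FF'}K\epsilon-\frac{\delta K\bar u}{4\bar N}. \tag{4.1}$$

Let $\Gamma(s)=\int_s^\infty\omega$. Apply the trapezoid rule to the first two sums in $D$ and the midpoint rule to the third. This gives $a=\bar Na_0+a_1+O(1/\bar N)$, where
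$$a_0=8K\bar u+2Ff(y)+2F'f(y')+\frac{F^2\Gamma(2y)+2FF'\Gamma(y+y')+F'^2\Gamma(2y')}{K\bar u},$$
$$a_1=2\delta^2-\tfrac92K^2\bar u^2+\delta\big[Ff(y)-F'f(y')\big]+\tfrac12F^2\omega(2y)+\tfrac12F'^2\omega(2y').$$
The error bound also holds for first derivatives, since $\omega''$ has bounded variation.

On the diagonal $y=y'=1-u\le\frac13$ we have $\partial_\epsilon a_0=0$ and
$$\frac{a_0}K=10u-6u^3+12\big(u-\tfrac23\big)^3,\qquad \frac1K\frac{da_0}{du}=18u^2-48u+26. \tag{4.2}$$
This is the function found in [4] for adjoint SQCD. Its maximum is at
$$u_*=\frac{4-\sqrt3}3\approx0.756,\qquad y_*=1-u_*\approx0.244 .$$
There, $f'_*\equiv f'(y_*)=18-8\sqrt3$ and $\phi_*\equiv\phi(2y_*)=36-20\sqrt3$. Minus the Hessian of $a_0$ in $(\bar y,\epsilon)$ is
$$H=\mathrm{diag}\Big(Kc_1,\ \frac{FF'}Kc_2\Big),\qquad c_1=12\sqrt3,\qquad c_2=36u_*-\frac{2\phi_*}{u_*}=\frac{12(10+9\sqrt3)}{13}.$$

The maximum of $\tilde a=a-18bS$ is displaced from this point by
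$$\frac1{\bar N}H^{-1}\nabla(a_1-18bS)+O(\bar N^{-2}).$$
By (I), it is the only candidate for $(\tilde B)$, and it is stable when $b\ge0$. At leading order $b=\delta-\frac12u_*J$, so the transition is at $\delta=\frac12u_*J+O(1/\bar N)$.

This is where we differ from [1]. Their criterion is $-N+FR(q)+N'R(Y)>0$, which is exactly $b<0$. They evaluate it by setting $R(Y)=1$. But $R(Y)=1-r$, and $N'r\to\frac12u_*K$ is as large as the terms they keep. Restoring it moves both ends of (1.3) to $\frac12u_*(1-n)$.

The two edges separate at the next order. Near the transition, up to $O(1/\bar N)$,
$$\nabla b=\Big(\frac J2,-\frac{FF'}K\Big),\qquad \nabla(bS)=S\,\nabla b,\qquad 2S=K(1-y_*^2)+Jy_*u_*,$$
$$\nabla a_1=\Big(K^2\big(9u_*-\tfrac12\phi_*\big),\,0\Big)+J(u_*f'_*-\phi_*)\,\nabla b .$$
Define
$$\Omega=K\,\nabla b\cdot H^{-1}\nabla b=\frac{J^2}{4c_1}+\frac{FF'}{c_2}.$$
Inserting the displacement in (4.1), the value of $b$ at $(\tilde B)$ is
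$$\delta-\frac{u_*J}2+\frac1{\bar N}\Big[JK\Big(\frac{9u_*-\phi_*/2}{2c_1}-\frac{u_*^2}8\Big)+\frac\Omega K\big(J(u_*f'_*-\phi_*)-18S\big)\Big]+O(\bar N^{-2}).$$
Its zero $\delta_+$ and the mirror zero $\delta_-$ are
$$\delta_\pm=\frac{4-\sqrt3}6J-\frac1{\bar N}\Big[\frac{1+\sqrt3}{36}JK+\Big(3-\frac5{\sqrt3}\Big)\frac{J\,\Omega}K\mp(5+2\sqrt3)\,\Omega\Big]+O(\bar N^{-2}). \tag{4.3}$$
The phase is $(\tilde B)$ above $\delta_+$, $(\tilde B')$ below $\delta_-$, and $(C)$ in between. The width is $2(5+2\sqrt3)\Omega/\bar N$, which gives (1.5).

In all three phases, and for every $n$,
$$y,y'\to\frac{\sqrt3-1}3,\qquad r\simeq\frac{4-\sqrt3}6\,\frac{1+n}x .$$
These replace the $n$-dependent limit $y_{as}(n)$ of [1].

## 5. The theory with $W=\mathrm{Tr}(X\tilde X)^{k+1}$ and its superconformal window

Now $r=1/(k+1)$, and $b=b'=0$ fix $y$ and $y'$. The mesons contain $p=0,\dots,2k$ bifundamentals. Equation (2.4) is unchanged. The multiplier of $W$ is
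$$\mu=\frac{N'}F\,\partial_ya+\frac N{F'}\,\partial_{y'}a-\partial_ra, \tag{5.1}$$
and $\mu>0$ is the multiplier form of the condition that $W$ be relevant [5].

The dual of [6], recently rederived one factor at a time in [13], has ranks
$$\hat N=(k+1)K-F-N',\qquad \hat N'=(k+1)K-F'-N .$$
These groups have $F'$ and $F$ flavors, with charges $r-y'$ and $r-y$. Each dual meson of charge $R$ couples to a singlet, which has charge $2-R$ if $R<\frac43$ and is free otherwise.

The dual trial function is therefore (2.3) with $\omega(R)$ replaced by $h(2-R)$. Its multipliers $\hat\lambda,\hat\lambda',\hat\mu$ follow on replacing $\phi$ by $\hat\phi(R)=f'(R)\,\theta(\frac43-R)$. The difference $\phi-\hat\phi$ is non-negative and symmetric under $R\to2-R$.

By the superconformal window we mean the region where all eight multipliers
$$\lambda,\ \lambda',\ \mu,\qquad \hat\lambda,\ \hat\lambda',\ \hat\mu,\qquad \tilde\lambda,\ \tilde\lambda'$$
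are positive. Each is an explicit finite sum. The last two conditions do not enter the window computed in [1].

### 5.1. The window is never empty

For any $k\ge1$ and any $F,F'$, take
$$N=\frac{(k+1)F+kF'}2,\qquad N'=\frac{kF+(k+1)F'}2 .$$
Then $y=y'=r/2$, the mesons have charges $(p+1)r$, and $(\hat N,\hat N')=(N',N)$.

Let $\Sigma_e$ and $\Sigma_o$ be the sums of $\phi\big((p+1)r\big)$ over even and odd $p$. By convexity and $\omega(0)=\frac{20}9$,
$$2r\Sigma_e\le\tfrac{20}9,\qquad 2r\Sigma_o\le\omega(r)\le\tfrac{20}9(1-r).$$
Since $2rN=F+(1-r)F'$, it follows that $F\Sigma_e+F'\Sigma_o\le\frac{20}9N$. Using $r\le\frac12$ and $\partial_rD\le0$,
$$\lambda\ge2N\big[f'(\tfrac r2)-\tfrac{20}9\big]>0,$$
$$\mu\ge2NN'\big[2f'(\tfrac r2)-f'(r)-\tfrac{40}9\big]=2NN'\big[\tfrac{32}9-\tfrac92r^2\big]>0 .$$
The mirror gives $\lambda'>0$.

Next, $\lambda-\lambda'=J\big[f'(\frac r2)-2(\Sigma_e-\Sigma_o)\big]$. The alternating sum obeys $0\le\Sigma_e-\Sigma_o\le\phi(r)\le f'(\frac r2)$. Hence
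$$|\lambda-\lambda'|\le Kf'(\tfrac r2)<9K(1-r)<9K(1-r)+\tfrac92Fr^2=18S .$$
Thus $\tilde\lambda>0$, and likewise $\tilde\lambda'>0$.

The dual has the same ranks and charges, so $\hat\phi\le\phi$ gives $\hat\lambda,\hat\lambda'>0$. By (5.1),
$$\hat\mu-\mu=\sum_p(\phi-\hat\phi)\big((p+1)r\big)\,\ell_p,\qquad \ell_p=\begin{cases}2(FN'+F'N)-p(F^2+F'^2)&p\text{ even},\\ 2(FN+F'N')-2pFF'&p\text{ odd}.\end{cases}$$
The symmetry $p\to2k-p$ lets us replace the explicit $p$ in $\ell_p$ by $k$. The two values become $2(k+1)FF'$ and $(k+1)(F^2+F'^2)$. Both are positive, so $\hat\mu\ge\mu>0$.

By continuity, the window contains an open set of $(x,x')$ for every $k$ and $n$.

### 5.2. Large $k$

We consider $|y|,|y'|\le\frac23$. As $k\to\infty$, this is the range in which neither the electric nor the dual quarks exceed the free charge. Here $\bar N\simeq\frac12kK\bar u$, and
$$\lambda=2\bar N\chi_0(y)+O(1),\qquad \lambda'=2\bar N\chi_0(y')+O(1),$$
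$$\chi_0(t)=f'(t)-\frac{F\omega(t+y)+F'\omega(t+y')}{K\bar u}.$$
For $|s|,|t|\le\frac23$ we have $18(1-s)(1-t)\ge2$ and
$$18(1-s)(1-t)-f'(s+t)=10-9s^2-9t^2\ge2 .$$
Hence $d\chi_0/dt\le-2/\bar u$. Since $S$ and $S'$ are bounded, (1.4) forces $y-y'=O(1/k)$. Conversely, (1.4) has solutions near each interior point of the diagonal, because $S+S'\to K(1-y^2)>0$ there.

On the diagonal, $\mu$ is at leading order a positive multiple of $-da_0/du$. This derivative is given by (4.2) for $u\ge\frac23$, and $da_0/du=K(10-18u^2)>0$ for $u\le\frac23$. So $\mu>0$ for $u>u_*$.

For $\hat\mu$, replace $u$ by $\hat u=2-u$, and replace $\Gamma(s)$ by $\int_s^{4/3}\big[f(\frac43)-f(R)\big]dR$.

- For $\frac13\le\hat u\le\frac23$, the derivative in (4.2) is at least $10-18\hat u^2-8/(9\hat u)>0$.
- For $\frac23\le\hat u\le2-u_*$, it is $18\hat u^2-48\hat u+26-4/(9\hat u^2)$. This has a single zero, $\hat u\approx0.716$, in agreement with the value $0.3578k$ of [4].

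In the resulting interval $u,\hat u\in(\frac23,\frac53)$. There $\chi_0(y)>9u^2-1-24(u-\frac23)^2>0$, so $\lambda,\lambda'>0$. Since $\hat\phi\le\phi$, also $\hat\lambda,\hat\lambda'>0$.

The window is therefore the sheet
$$x-x'=\frac{1-n}{1+n}\,\frac xk+O(1/k),\qquad 0.378\,(1+n)<\frac xk<0.642\,(1+n), \tag{5.2}$$
for all $n>0$. In the limit, it meets the slice $x=x'$ plotted in fig. 7 of [1] only at $n=1$.

## 6. Conclusions and Comments

At strong coupling the generic phase of this theory is mixed. It consists of an IR free magnetic gauge group and an SCFT whose leading R-charges are those of adjoint SQCD with $F+F'$ flavors. The effect emphasized in [1], in which one gauge coupling makes an otherwise free magnetic group interact, does occur. At large $x$, however, both magnetic groups interact only in the strip (4.3).

Our uniqueness statement concerns the five fixed points of sect. 1, in the Veneziano limit and on the branch $\mathcal D$. It does not exclude accidental symmetries invisible in all three descriptions. Whether adjoint SQCD has such symmetries remains open.

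The relation (2.2) holds at finite rank in any vector-like quiver. It tests any unitary node with only fundamental flavors using electric data alone.

## Appendix A. The estimates of sect. 3

Write $u_i=1-w_i$ and $L=N'-\tilde N/2<N'$. The equation of $\Pi$ becomes $Lv=\sum_iu_i$. For $r\le\frac13$, put $e=1-3r$. In $\mathcal D$ we then have
$$w_i\ge w_0\equiv\tfrac13-\tfrac e6,\qquad u_i\ge\tfrac23e,\qquad v=\tfrac23(1-e).$$

### A.1. Concavity

Let $\psi(R)=\omega''(R)/18=(1-R)\,\theta(\frac23-R)$. For $s,t\in[w_0,1]$ we claim that
$$v\,\psi(s+t)\le\kappa_0(1-s)(1-t),\qquad v\sum_{j\ge1}\psi(s+t+jv)\le\kappa_1(1-s)(1-t), \tag{A.1}$$
$$\kappa_0=\frac{8(1-e^2)}{(4+e)^2},\qquad \kappa_1=\frac{2e(2+e)}{(4+e)^2}\,\theta\big(e-\tfrac23\big).$$

Put $\sigma=1-s-t\le\frac{1+e}3$. Only $\sigma>\frac13$ matters. The left sides of (A.1) are at most $v\sigma$ and $\frac12(\sigma^2-\frac19)$, and the second vanishes for $e\le\frac23$. Also $(1-s)(1-t)\ge(1-w_0)(\sigma+w_0)$. Both resulting ratios increase with $\sigma$, and their values at $\sigma=\frac{1+e}3$ give (A.1).

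These constants obey
$$2\kappa_0+\tfrac{25}8\kappa_1\le1. \tag{A.2}$$
This is immediate for $e\le\frac23$. For $e>\frac23$ it reduces to $43e\ge18$.

Now move along a straight line in $\Pi$, denoting derivatives by dots. Let $\rho^2=\sum u_i\dot w_i^2/\sum u_i$. A free meson with $j\ge1$ has $jv<e/3$, and
$$\Big|\frac{\dot v}v\Big|=\frac{|\sum\dot w_i|}{\sum u_i}\le\frac{3\rho}{2e}.$$
Thus $|j\dot v|\le\rho/2$. The charge $R=w_i+w_l+jv$ of a free meson therefore obeys
$$\dot R^2\le2(\dot w_i^2+\dot w_l^2)\quad(j=0),\qquad \dot R^2\le\tfrac52(\dot w_i^2+\dot w_l^2)+\tfrac54\rho^2\quad(j\ge1).$$
Summing with (A.1) and (A.2),
$$\ddot D_1=18\sum\psi(R)\dot R^2\le36L\big(2\kappa_0+\tfrac{25}8\kappa_1\big)\sum_iu_i\dot w_i^2\le36N'\sum_iu_i\dot w_i^2 .$$
The right side is minus the second derivative of $2N'\sum_if(w_i)$, so the second line of (3.2) is concave. The terms $f(2r)$, $f(1-r)$ and $f(1-y)$ make $\bar a$ strictly concave in $(y,r)$, which are coordinates on $\Pi$. This proves (I).

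At a given point of $\Pi\cap\mathcal D$, define
$$T(t)=\sum_l\sum_{j\ge0}\phi(t+w_l+jv),\qquad \chi(t)=N'f'(t)-T(t).$$
For $r\le\frac13$, (A.1) and $\kappa_0+\kappa_1\le\frac12$ give
$$\frac{d\chi}{dt}\le-9N'(1-t)\ \text{ on }[w_0,1],\qquad \chi(t)\ge\tfrac12N'f'(t)\ \text{ on }[w_0,\tfrac23]. \tag{A.3}$$
The second inequality follows from the first and $\chi(\frac23)=0$. For $r\ge\frac13$ we simply have $\chi=N'f'$ on $t\ge\frac13$.

### A.2. Stable points avoid the boundary of $\mathcal D$

Let $m=1-9y^2$ and $U=-\partial_vD_1\ge0$. The $y'$ component of (3.3) is $\nu=2\chi(y')$. Eliminating $\nu$ from the $w$ and $v$ components gives
$$\tfrac12\tilde\lambda=\chi(y')-\chi(w)-\tilde Nm-Fh'(2y), \tag{A.4}$$
$$\tfrac N2\tilde\lambda+U=N'^2f'(v)+\tilde NN'(1-9r^2)-(N+N')\big[\tilde Nm+Fh'(2y)\big]-2L\chi(w). \tag{A.5}$$
If $b=0$ and $y,y'\ge\frac13$, the electric equations also give
$$f'(r)=f'(y)+f'(y'). \tag{A.6}$$

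By mirror symmetry, it suffices to treat a stable point with $b\ge0$. It has $\tilde\lambda\ge0$ and $\tilde\lambda\,b=0$.

*Case $r\ge\frac13$.* All four terms on the right of (A.4) are non-negative. They vanish together only at $(\frac13,\frac23,\frac13)$, which is then $P_A$. Otherwise $\tilde\lambda>0$, so $b=0$. By (A.6), $y=r$ holds exactly when $y'=\frac23$, and the mirror statement holds too. The only possible boundary points are thus $P_A$ and $P_B$. At an interior point $|y-y'|<\frac13\le r$.

*Case $r<\frac13\le y$.* Here $y'\le\frac13+r\le w$. By (A.3) and (A.4), $\tilde\lambda=0$ requires $y=\frac13$ and $y'=w$. In that event $U=0$, while the right side of (A.5) is at least
$$N'^2\big[f'(v)-2f'(w)\big]=2e^2N'^2>0,$$
a contradiction. So $\tilde\lambda>0$ and $b=0$.

If $y'=\frac13+r$, then (A.6) gives $f'(y)=5-6r>3$, contradicting $y\ge\frac13$. Hence $y'<\frac13+r\le y+r$.

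*Case $y<\frac13$.* Now $m>0$ and $h'(2y)=0$. So (A.3) and (A.4) give $y'<y+r<\frac13+r$.

Put $z=\tilde N/N'$. From $b\ge0$ and $F(1-w)\le Lv$,
$$z\le r+(2-z)\,r\,\frac y{1-w},\qquad \frac y{1-w}<1. \tag{A.7}$$
Also $\tilde N\le(N'+F)/3$, which means $N+N'\ge N'(1+2z)$.

Suppose that $y=w_0$. Then
$$m=e-\tfrac14e^2,\quad f'(w)=3e+\tfrac94e^2,\quad f'(v)=4e+4e^2,\quad 1-9r^2=2e-e^2,$$
and (A.5) implies
$$0\le-2e(1-z)^2+\tfrac12e^2(z^2+3z-1)+\frac{2L\,T(w)}{N'^2}. \tag{A.8}$$

For $e\le\frac12$ we have $w+w_0\ge\frac23$, so $T(w)=0$. By (A.7), $1-z\ge(1+2e)/4$. Hence $2(1-z)^2\ge e$ and $z^2+3z-1<2$, which contradicts (A.8).

For $e>\frac12$ we have $y/(1-w)<\frac12$, so $z\le2r<\frac13$. Hence $2(1-z)^2\ge\frac29(1+2e)^2\ge\frac{16}9e$ and $z^2+3z-1\le\frac19$. Convexity of $\phi$ and of $\omega$ gives
$$T(w)\le\frac1v\sum_l\omega(y+w_l)\le L\,\frac{\omega(2y)}{1-y}=L\,\frac{2e^2(3+e)}{3(4+e)}\le\tfrac23Le^2 .$$
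The right side of (A.8) is then at most $e^2\big(-\frac{16}9+\frac1{18}+\frac43\big)<0$, again a contradiction. So $y>w_0$.

For $r<\frac13$ we have now excluded the faces $y'=\frac13+r$ and $y=w_0$. If $b=0$, the mirror arguments exclude the other two faces and give $|y-y'|<r$.

If $b>0$, then $\tilde\lambda=0$ and $y<\frac13$, so only the face $y'=w_0$ remains. By (A.3), (A.7) and (A.4),
$$\chi(y)-\chi(w)\ge3N'r>\tilde Nm=\chi(y')-\chi(w).$$
Thus $y'>y>w_0$. This proves (II).

### A.3. The remaining multipliers

At an interior point, $\nu=2\chi(y')\ge N'f'(y')>0$. At $(C)$ we have $\lambda'=\nu$, and the mirror gives $\lambda>0$.

At $(\tilde B)$, let $\mu_Z$ and $\mu_\Phi$ be the multipliers of $YZ\tilde q$ and $\Phi Y\tilde Y$. Varying $R(q)$ and $R(Y)$ independently gives
$$\mu_Z=2\tilde NFm>0,\qquad \frac{2\mu_\Phi}{\tilde N}=\nu+2N'(1-9r^2)-2Fm .$$
Since $r\le y<\frac13$, we have $1-9r^2\ge m$ and $F\le Lv/(1-w)<2N'$. Moreover,
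$$\nu>2\chi(w)\ge N'f'(w)\ge12N'\big(\tfrac13-y\big)\ge2N'm .$$
Hence $\mu_\Phi>0$, which proves (III).
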